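\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\hH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ad}{\operatorname{ad}}
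\newcommand{\res}{\operatorname{res}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[The conifold Hall algebra and stable pairs]{The Cohomological Hall Algebra of the Conifold\\ and its Action on Stable Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szendr\H oi identified the vanishing cycle cohomology of the spaces of stable pairs on the resolved conifold with $\Lambda^*\C[x,y]$ by comparing characters. He predicted that it is a Verma-type module for the cohomological Hall algebra $\cH$ of the conifold quiver. We give a presentation of $\cH$, with no equivariant parameters and no localization. We deduce a canonical form of Szendr\H oi's isomorphism, under which all tautological classes and Hecke operators become explicit differential operators, and a basis of the cohomology in every stability chamber. With its natural grading, the prediction is false for $\cH$ itself. It is true for an explicit algebra containing a copy of $\cH$.
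\end{abstract}

\maketitle

\section{Introduction}

We study the vector space behind the refined Donaldson--Thomas partition function of the resolved conifold $X=\cO_{\PP^1}(-1,-1)$. This space is the total vanishing cycle cohomology $\cZ_\infty$ of the moduli spaces of stable pairs on $X$. It is the limit of finite-dimensional spaces $\cZ_n$, attached to a sequence of stability chambers for the framed conifold quiver. The main result of Szendr\H oi's paper \cite[Theorems 5.1 and 5.2]{Sz} consists of $\GL(2)\times\C^*$-equivariant isomorphisms
\begin{equation}\label{eq:sz}
\cZ_\infty\cong\Lambda^*\C[x,y],\qquad \cZ_n\cong\Lambda^*\big(\C[x,y]/(x,y)^n\big).
\end{equation}
They come from an equality of characters, so no particular map is singled out. The same paper asks for an explicit description of the cohomological Hall algebra $\cH$ of the conifold quiver. It predicts that \eqref{eq:sz} should be unique isomorphisms of $\cH$-modules, with $\cZ_\infty$ of Verma type and the $\cZ_n$ its highest weight quotients.

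The aim of this paper is to settle these questions. We first present $\cH$ by generators and relations (Theorem~\ref{thm:pres}). It is built from an exterior algebra and a Lie algebra of first order differential operators in two variables, with a quadratic correction to the bracket. This gives a basis of the cohomology of the framed moduli spaces in every chamber (Theorem~\ref{thm:basis}). Our main result, Theorem~\ref{thm:main}, makes \eqref{eq:sz} canonical and computes every tautological class and every Hecke operator on the right hand side. It also shows that $\cZ_\infty$ is a Verma-type module, with quotients $\cZ_n$, for a shifted version $\cH^\sharp$ of $\cH$. Some modification is unavoidable: for $2\le n\le\infty$, no action of $\cH$ compatible with dimension vectors makes $\cZ_n$ a highest weight module (Theorem~\ref{thm:no}).

The proofs rest on the Poincar\'e--Birkhoff--Witt theorem of Davison and Meinhardt \cite{DM}, and on the known enumerative invariants of the conifold \cite{D1,MMNS,NN}. The closest earlier results are Davison's description of the Hall algebra of $\C^3$ \cite{D2}, and the Yangian actions on localized equivariant cohomology of Rap\v c\'ak, Soibelman, Yang and Zhao \cite{RSYZ}. We compare with them in Remarks~\ref{rem:alg} and~\ref{rem:mod}.

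\section{The Hall algebra and its perverse filtration}

All cohomology has complex coefficients. The conifold quiver has vertices $0,1$, arrows $A_1,A_2\colon1\to0$ and $B_1,B_2\colon0\to1$, and potential
\[W=A_1B_1A_2B_2-A_1B_2A_2B_1.\]
Put $\delta=(1,1)$. The \emph{real roots} are $\rho^+_m=(m,m-1)$ and $\rho_m^-=(m-1,m)$, and the \emph{imaginary roots} are $m\delta$, for $m\ge1$.

Let $\fM_d$ be the smooth stack of representations $V=(V_0,V_1)$ of dimension $d=(d_0,d_1)$, with no relations imposed. The cohomological Hall algebra \cite{KS} is
\[\cH=\bigoplus_d\cH_d,\qquad \cH_d=\hH^*\big(\fM_d,\varphi_{\Tr W}\C[\dim\fM_d]\big).\]
Here $\varphi$ is normalized to preserve perverse sheaves. The product is pullback to the stack of short exact sequences, followed by pushforward to the middle term. The left factor is attached to the subrepresentation. We twist the product on $\cH_d\otimes\cH_{d'}$ by $(-1)^{d_1d_0'}$, as in \cite[Section 2.6]{KS}, so that the ordinary Koszul sign rule applies below. Brackets are supercommutators.

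For a polynomial $f\in\C[u]$, let $\tau_i(f)$ be cup product with the sum of the values of $f$ on the Chern roots of $V_i$. Let $e$ be cup product with the top Chern class of $V_0$. By the projection formula, the $\tau_i(f)$ are commuting derivations of $\cH$, and $e$ is an algebra endomorphism. We write
\[p=\tau_0(u)-\tau_1(u)=c_1(V_0)-c_1(V_1).\]
For $d\ne0$, we let $u$ act on $\cH_d$ as $c_1(V_0\oplus V_1)/(d_0+d_1)$. The perverse filtration $P$ of $\cH$ is defined by perverse truncation on the coarse moduli spaces.

\begin{Theorem}[\cite{DM,D1}]\label{thm:pbw}\leavevmode
\begin{enumerate}
\item The filtration $P$ is increasing and multiplicative. The algebra $\Gr^P\cH$ is free supercommutative on $\bigoplus_{d\ne0}\C[u]\otimes P_1\cH_d$. For $b\in P_1\cH_d$, the generator $u^k\otimes b$ is the class of $u^kb\in P_{2k+1}\cH_d$.
\item For a real root $d$, the space $P_1\cH_d$ is a line in cohomological degree $1$. For an imaginary root, it is a sum of two lines, in degrees $-2$ and $0$. For all other $d\ne0$ it is zero.
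\end{enumerate}
\end{Theorem}

Part (1) is the Poincar\'e--Birkhoff--Witt theorem of \cite{DM}. The space $P_1\cH_d$ is the BPS cohomology shifted by one, and part (2) is \cite[Section 1.2 and Theorem A]{D1}. In particular $\cH_d$ is finite-dimensional in each degree, and lives in degrees congruent to $d_0+d_1$ modulo $2$.

The function $\Tr W$ vanishes on $\fM_{(1,0)}$, $\fM_{(0,1)}$ and $\fM_\delta$. Thus $\cH_{(1,0)}$ and $\cH_{(0,1)}$ are copies of $\C[u]$. Similarly $\cH_\delta=\C[u_0,u_1]$, where $u_i=c_1(V_i)$ and the constant $1_\delta$ has degree $-2$. Put $h=u_0-u_1\in\cH_\delta$. The locus $B_1=B_2=0$ in $\fM_\delta$ has class $h^2$. We can therefore choose generators $\psi_1^+=1\in\cH_{(1,0)}$ and $\psi_1^-=\pm1\in\cH_{(0,1)}$ such that
\begin{equation}\label{eq:low}
\big(f(u)\psi_1^+\big)\big(g(u)\psi_1^-\big)=h^2f(u_0)g(u_1).
\end{equation}

Let $\Psi^\pm=\bigoplus_m\C[u]P_1\cH_{\rho_m^\pm}$ and $\Psi=\Psi^+\oplus\Psi^-$. Let $\cE\subset\cH$ be the subalgebra generated by~$\Psi$.

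\begin{Lemma}\label{lem:ext}
The algebra $\cE$ is the exterior algebra $\Lambda^*\Psi$. If $d$ is a real root and $\psi\in P_1\cH_d$, then
\[[1_\delta,\psi]=0,\qquad [h,\psi]\in P_1\cH_{d+\delta}.\]
\end{Lemma}

\begin{proof}
Define a filtration $\cF$ by setting $\cF_j=P_{c+j}$ in cohomological degree $c$. It is multiplicative, has the same associated graded algebra as $P$, and satisfies $[\cF_i,\cF_j]\subset\cF_{i+j-1}$. The generators attached to real roots have $\cF$-degree $0$ and odd positive cohomological degree. Those attached to imaginary roots form two families. One has $\cF$-degree $1$ and cohomological degree at least $0$, and the other has $\cF$-degree $3$. Hence $\cF_{-1}=0$ and $\cF_0=\cE=\Lambda^*\Psi$, and $\cF_2$ has no elements of negative cohomological degree.

The bracket $[1_\delta,\psi]$ lies in $\cF_2$ and has degree $-1$, so it vanishes.

Exchanging the two vertices preserves the perverse filtration of $\cH_\delta$. The degree $0$ line of $P_1\cH_\delta$ is therefore spanned by $u_0-u_1$ or by $u_0+u_1$. The latter equals $2u\cdot1_\delta$, which is nonzero in $\Gr^P_3$. So $h\in\cF_1$. Then $[h,\psi]$ is an element of $\cF_0$ of degree $1$, and hence lies in $P_1$.
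\end{proof}

Define recursively
\[\psi^\pm_{m+1}=\pm[h,\psi_m^\pm].\]
These elements are nonzero by Proposition~\ref{prop:nonzero} in the Appendix. Hence $\psi_m^\pm$ spans $P_1\cH_{\rho_m^\pm}$. We also denote it by $\psi_d$, where $d=\rho_m^\pm$.

\section{Generators and relations}

We begin by showing that Lemma~\ref{lem:ext} determines the whole adjoint action of $\cH_\delta$ on $\Psi$.

\begin{Proposition}\label{prop:act}
Let $d$ be a real root. Then $\tau_i(f)$ acts on $\C[u]\psi_d$ as multiplication by $d_if(u)$. For $g\in\cH_\delta$ and $f\in\C[u]$, we have
\begin{equation}\label{eq:act}
[g,f(u)\psi_d]=\big(f\cdot(d_0\partial_{u_0}+d_1\partial_{u_1})g-f'g\big)\big|_{u_0=u_1=u}\;\psi_{d+\delta}.
\end{equation}
\end{Proposition}

\begin{proof}
The first claim is clear for $d=\rho_1^\pm$. Assuming it for $d$, we prove \eqref{eq:act} for $d$ and the first claim for $d+\delta$. Put $\varepsilon=d_0-d_1=\pm1$ and $S=\C[u_0,u_1,v]/(h^2)$. By \eqref{eq:low}, $h^2\cH_\delta$ lies in $\cE$ and commutes with $\Psi$. So there are well-defined linear maps
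\begin{align*}
\beta&\colon S\to\cH_{d+\delta},&\beta\big(g(u_0,u_1)f(v)\big)&=[g,f(u)\psi_d],\\
\pi&\colon S\to\C[u],&\pi(G)&=\big((d_0\partial_{u_0}+d_1\partial_{u_1}-\partial_v)G\big)(u,u,u).
\end{align*}
Put $t_i(f)=f(u_i)+d_if(v)$. Since $\tau_i(f)$ is a derivation,
\begin{equation}\label{eq:lin}
\beta(t_i(f)G)=\tau_i(f)\beta(G),\qquad \pi(t_i(f)G)=(d_i+1)f(u)\pi(G).
\end{equation}
Let $R\subset S$ be the unital subalgebra generated by all the $t_i(f)$. As $\beta(1)=0$ and $\pi(1)=0$, both maps vanish on $R$.

The algebra $R$ contains $u_0+d_0v$, as well as
\[\varepsilon\big(t_0(u)-t_1(u)\big)=v+\varepsilon h,\qquad \varepsilon\big(t_0(u^2)-t_1(u^2)\big)-(v+\varepsilon h)^2=2\varepsilon h(u_0-v).\]
The first two of these three elements generate $S/hS$. As $h^2=0$, the third then gives $h(u_0-v)S\subset R$. Hence $S=R+h\C[v]$. Since $\pi(hf(v))=\varepsilon f(u)$, the map $\pi$ is surjective with kernel $R$.

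Thus $\beta=\iota\circ\pi$ for a linear map $\iota$, and $\iota(1)=\varepsilon[h,\psi_d]=\psi_{d+\delta}$. By \eqref{eq:lin}, we have $\tau_i(f)\iota(f_1)=(d_i+1)\iota(ff_1)$ for all $f,f_1$. It follows that $\iota(f)=f(u)\psi_{d+\delta}$, and both claims follow.
\end{proof}

To read this formula as a differential operator, identify each of $\Psi^\pm$ with $z^{1/2}\C[z,u]$ by writing
\[\psi^\pm\big(z^{m-1/2}f(u)\big)=f(u)\psi_m^\pm.\]
Consider the Poisson bracket $\{a,F\}=z(a_uF_z-a_zF_u)$, where subscripts denote derivatives. Let $\fg$ be the Lie algebra of pairs $(a,b)$ with $a,b\in z\C[z,u]$, with bracket and action on $\Psi$ given by
\begin{gather*}
[(a_1,b_1),(a_2,b_2)]=\big(\{a_1,a_2\},\ \{a_1,b_2\}-\{a_2,b_1\}\big),\\
(a,b)\,\psi^\pm(F)=\psi^\pm\big(\{a,F\}\pm bF\big).
\end{gather*}
We give $(z^nu^k,0)$ and $(0,z^nu^k)$ dimension vector $n\delta$, and cohomological degrees $2k-2$ and $2k$. Then the action is graded, and $\fg$ has the same graded dimension as $\bigoplus_n\C[u]\otimes P_1\cH_{n\delta}$.

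Write $g\in\cH_\delta$ as $a(u)+hb(u)$ modulo $h^2$, where $u=(u_0+u_1)/2$. Then \eqref{eq:act} says that
\begin{equation}\label{eq:adg}
\ad g=\big(za(u),zb(u)\big)\quad\text{on }\Psi.
\end{equation}
These elements generate $\fg$, because $\{z,z^nu^k\}=-kz^{n+1}u^{k-1}$.

The derivation $p$ acts on $\Psi^\pm$ as $\pm u$. Its commutator with $\xi=(a,b)\in\fg$ is $p\xi:=(0,za_z)$, and so $p^2\xi=0$. On the other hand, $p$ is \emph{injective} on $\cE\cap\cH_d$ for $d\ne0$. Indeed, this space is a direct sum of tensor products of exterior powers of $\C[u]$. Each summand embeds in a polynomial ring, on which $p$ acts by a nonzero linear form. We use this contrast to compute brackets.

Put $\cK=(zw)^{1/2}\C[z,u,w,v]=\Psi^+\otimes\Psi^-$, and embed it in $\cE$ by
\[\big\langle F(z,u)G(w,v)\big\rangle=\psi^+(F)\psi^-(G).\]
Then $p\langle K\rangle=\langle(u-v)K\rangle$. The Lie algebra $\fg$ acts on $\cK$ by differential operators with polynomial coefficients. It therefore acts on $(zw)^{1/2}\C(z,u,w,v)$, and preserves the elements with no pole along $u=v$. Put
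\[r=\frac{(zw)^{1/2}}{(z-w)(u-v)}.\]
Call a pair $(\xi,K)\in\fg\oplus\cK[(u-v)^{-1}]$ \emph{admissible} if $K-\xi r$ has no pole along $u=v$. An even element $Y\in\bigoplus_{d\neq0}\cH_d$ \emph{has symbol} $(\xi,K)$ if this pair is admissible and
\[\ad Y=\xi\ \text{ on }\Psi,\qquad p^NY=\big\langle(u-v)^NK\big\rangle\ \text{ for all large }N.\]
Let $\fL$ be the vector space of elements that have a symbol.

\begin{Lemma}\label{lem:symbol}
If $Y,Y'$ have symbols $(\xi,K)$, $(\xi',K')$, then $[Y,Y']$ has symbol $([\xi,\xi'],\ \xi K'-\xi'K)$. Every admissible pair is the symbol of an element of the Lie algebra generated by $\cH_\delta$ and $\langle\cK\rangle$. For every $\xi\in\fg$ there is an admissible pair $(\xi,K)$.
\end{Lemma}

\begin{proof}
The proposed symbol is admissible, since
\[\xi K'-\xi'K-[\xi,\xi']r=\xi(K'-\xi'r)-\xi'(K-\xi r).\]
We have $\ad(p^iY)=p^i\xi$ on $\Psi$, and this vanishes for $i\ge2$. Therefore, if at least one of $i,j$ is large,
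\[[p^iY,p^jY']=\big\langle(p^i\xi)\big((u-v)^jK'\big)-(p^j\xi')\big((u-v)^iK\big)\big\rangle.\]
Sum over $i+j=N$ with binomial coefficients. By the Leibniz rule $(u-v)\xi K=(p\xi)K+\xi((u-v)K)$, we obtain $p^N[Y,Y']=\langle(u-v)^N(\xi K'-\xi'K)\rangle$ for large $N$. This proves the first claim.

For $K\in\cK$, the element $\langle K\rangle$ has symbol $(0,K)$. Next let $g\in\cH_\delta$, and let $\xi=(za,zb)$ be as in \eqref{eq:adg}. Differentiating gives
\[\xi r=\frac{(zw)^{1/2}}{z-w}\left(\frac{za(u)-wa(v)}{(u-v)^2}-\frac{(z+w)(za'(u)-wa'(v))}{2(z-w)(u-v)}+\frac{zb(u)-wb(v)}{u-v}\right).\]
Expand around $(u+v)/2$. The polar terms involving $a'$ cancel, and the polar part is that of $K=(zw)^{1/2}g(u,v)/(u-v)^2$. Since $p^Ng=h^Ng$, formula \eqref{eq:low} shows that $g$ has symbol $(\xi,K)$.

These $\xi$ generate $\fg$, so brackets of elements of $\cH_\delta$ produce a symbol over every element of $\fg$. Two admissible pairs over the same $\xi$ differ by an element of $\cK$. The remaining claims follow.
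\end{proof}

\begin{Proposition}\label{prop:basis}
Let $(\xi_i)$ be a homogeneous basis of $\fg$, and choose homogeneous $Y_i\in\fL$ with $\ad Y_i=\xi_i$ on $\Psi$. Take these together with a homogeneous basis of $\Psi$, in any total order. Then the ordered monomials, with no odd factor repeated, form a basis of $\cH$. Every element of $\cH$ that supercommutes with $\Psi$ lies in $\cE$.
\end{Proposition}

\begin{proof}
Consider a finite sum $Y=\sum_I\omega_IY^I$, where $\omega_I\in\cE$ and the $Y^I$ are distinct ordered monomials in the $Y_i$. Suppose that $Y$ supercommutes with $\Psi$. We claim that $\omega_I=0$ for all $I\ne\varnothing$.

Otherwise, let $k\ge1$ be the greatest length of an $I=(i_1,\dots,i_k)$ with $\omega_I\ne0$. Bracketing $Y$ successively with $\phi_1,\dots,\phi_k\in\Psi$ kills the shorter monomials, and gives
\begin{equation}\label{eq:top}
\sum_{|I|=k}\omega_I\sum_{\sigma\in S_k}(\xi_{i_{\sigma(1)}}\phi_1)\cdots(\xi_{i_{\sigma(k)}}\phi_k)=0\quad\text{in }\Lambda^*\Psi.
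\end{equation}
Let $\phi_j$ range over $\Psi_j=\psi^+(z^{\mu_j}\C[u])\oplus\psi^-(z^{\mu_j}\C[u])$. Choose the half-integers $\mu_j$ large and far apart. Then the generators occurring in the $\omega_I$, and those occurring in each of the $k$ factors, lie in disjoint ranges of $z$-degree. So \eqref{eq:top} holds with tensor products in place of exterior products.

Each restriction map $\fg\to\operatorname{Hom}(\Psi_j,\Psi)$ is injective. Indeed, comparing the two signs gives $b=0$, and then testing on $z^{\mu_j}$ and $z^{\mu_j}u$ gives $a_u=a_z=0$. It follows that
\[\sum_{|I|=k}\omega_I\otimes\sum_\sigma\xi_{i_{\sigma(1)}}\otimes\dots\otimes\xi_{i_{\sigma(k)}}=0\quad\text{in }\cE\otimes\fg^{\otimes k}.\]
This forces $\omega_I=0$ for $|I|=k$, a contradiction. The claim is proved.

Taking $Y=0$, we see that the sum $\sum_I\cE Y^I$ is direct and that each summand is free over $\cE$. By Theorem~\ref{thm:pbw}, it has the same graded dimension as $\cH$, so it equals $\cH$. The claim now gives the last statement of the proposition.

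In particular, $[Y_i,Y_j]$ is a linear combination of the $Y_l$ plus an element of $\cE$. Filter $\cH$ by the number of factors $Y_i$. The associated graded algebra is then free supercommutative on $\Psi\oplus\fg$, so the order of the factors is immaterial.
\end{proof}

An element of $\fL$ is determined by its symbol. For if the symbol is zero, the element lies in $\cE$ and is killed by a power of $p$. By Lemma~\ref{lem:symbol}, $\fL$ is thus the Lie algebra generated by $\cH_\delta$ and $\langle\cK\rangle$, and $\fL/\langle\cK\rangle=\fg$.

For $\xi\in\fg$, let $K_\xi$ be the principal part of $\xi r$, viewed as a function of $v$, at $v=u$. It is also the principal part of any $K$ for which $(\xi,K)$ is admissible. Hence $(\xi,K_\xi)$ is admissible. Let $T(\xi)\in\fL$ be the element with this symbol.

\begin{Theorem}\label{thm:pres}
The algebra $\cH$ is generated by odd elements $\psi^\pm(F)$ and even elements $T(\xi)$, which are linear in $F\in z^{1/2}\C[z,u]$ and $\xi\in\fg$. A complete set of relations is
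\begin{gather*}
[\Psi,\Psi]=0,\qquad [T(a,b),\psi^\pm(F)]=\psi^\pm\big(\{a,F\}\pm bF\big),\\
[T(\xi),T(\eta)]=T([\xi,\eta])+\big\langle\xi K_\eta-\eta K_\xi-K_{[\xi,\eta]}\big\rangle.
\end{gather*}
\end{Theorem}

\begin{proof}
The first two relations have been proved. The two sides of the third have the same symbol, by Lemma~\ref{lem:symbol}. The abstract algebra with these relations is spanned by ordered monomials, and these map to a basis of $\cH$ by Proposition~\ref{prop:basis}.
\end{proof}

\begin{Example}
We have $T(z,0)=1_\delta$, $T(0,z)=h$ and $T(0,zu)=u_0h$. The elements $(0,zu)$ and $(0,z)$ commute in $\fg$, but
\[[u_0h,h]=\psi_1^+\psi_2^-.\]
A different homogeneous lift of $(0,zu)$ changes this by a multiple of $\psi_1^+\psi_2^--\psi_2^+\psi_1^-$. So the quadratic term cannot be removed. Note also that $\cH$ is generated by $\cH_{(1,0)}$, $\cH_{(0,1)}$ and $\cH_\delta$, while the first two of these generate only an exterior algebra.
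\end{Example}

\begin{Remark}\label{rem:alg}
Davison \cite{D2} showed that the Hall algebra of $\C^3$ is the enveloping algebra of $z\C[z,u]$, with the Poisson bracket above. The idea of controlling brackets by tautological derivations and degree bounds comes from that paper. For the conifold, the torus-equivariant spherical subalgebra and its double are studied in \cite{LY,RSYZ}, in connection with the affine Yangian of $\mathfrak{gl}(1|1)$. Our use of kernels with a double pole on the diagonal is modelled on \cite{BS}.
\end{Remark}

\section{The framed moduli spaces}

Let $\widetilde\fM_d$ be the stack of pairs $(V,s)$ with $s\in V_0$. It is a vector bundle over $\fM_d$, so its vanishing cycle cohomology is $\cH_d[d_0]$. Fix $\zeta\in\mathbb R^2$ with $\zeta\cdot d\ne0$ for all nonzero $d\in\mathbb N^2$. A pair is \emph{stable} if it satisfies two conditions:
\begin{itemize}
\item $\zeta\cdot\dim V'<0$ for every nonzero subrepresentation $V'\subset V$;
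\item $\zeta\cdot\dim(V/V')>0$ for every proper subrepresentation $V'$ containing $s$.
\end{itemize}
Stable pairs in this sense form an open substack $N_d^\zeta$. It is a smooth variety, projective over the affine coarse moduli space $\overline N_d$ of $\fM_d$ \cite{Ki}. Put $\Phi=\varphi_{\Tr W}\C[\dim N_d^\zeta]$. Restriction defines a map
\[\res\colon\cH\to\cZ^\zeta:=\bigoplus_d\hH^*(N_d^\zeta,\Phi),\]
which lowers degrees by $d_0$ on $\cH_d$ and commutes with tautological classes. The following form of Kirwan surjectivity is part of the wall crossing theory of \cite{DM}. We include a short proof.

\begin{Lemma}\label{lem:surj}
The map $\res$ is surjective.
\end{Lemma}

\begin{proof}
Write $N=N_d^\zeta$, and assume that it is nonempty. Let $N_k$ parametrize pairs $(V,s)$ with $k$ further vectors in each of $V_0$ and $V_1$, such that all the vectors together generate $V$. This is a smooth variety, projective over $\overline N_d$. Let $N_k^\circ\subset N_k$ be the open subset where $(V,s)$ is stable.

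The varieties $N_k$ and $N_k^\circ$ are open in vector bundles over $\widetilde\fM_d$ and $N$ respectively. The codimensions of their complements tend to infinity with $k$. So for large $k$, pullback identifies the vanishing cycle cohomologies of $\widetilde\fM_d$ and $N$ with those of $N_k$ and $N_k^\circ$, in any given range of unshifted degrees.

Let $\Gamma$ be a resolution of the closure of the graph of $N_k^\circ\to N$ in $N_k\times_{\overline N_d}N$, chosen to be an isomorphism over $N_k^\circ$. It is projective over $N_k$, and $\Tr W$ comes from $\overline N_d$. We may therefore pull a class back from $N$ to $\Gamma$ and push it forward to $N_k$. On $N_k^\circ$, the result is the pullback of the original class.
\end{proof}

Next we compute $e$. By Proposition~\ref{prop:act}, it acts on $\C[u]\psi_d$ as $u^{d_0}$. Thus
\[e\,\psi^\pm(F)=\psi^\pm\big(u^{\pm1/2}F(zu,u)\big).\]
It preserves $\cH_\delta$ and $\langle\cK\rangle$, and hence $\fL$. Consequently $eT(\xi)\in T(\xi^\sharp)+\langle\cK\rangle$, where $\xi^\sharp\in\fg$ is determined by the equation $\xi^\sharp e=e\,\xi$ on $\Psi$. The substitution $z\mapsto zu$ preserves the Poisson bracket. Conjugating by $u^{\pm1/2}$, we find
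\begin{equation}\label{eq:sharp}
\big(z^na(u),z^nb(u)\big)^\sharp=\big(z^nu^na,\ z^n(u^nb+\tfrac n2u^{n-1}a)\big).
\end{equation}
So $e$ is injective on $\Psi\oplus\fg$, and therefore on $\cH$ by Proposition~\ref{prop:basis}. A complement to its image in $\Psi\oplus\fg$ is spanned by the classes of the following \emph{short generators}:
\[u^k\psi_\alpha\quad(\alpha\text{ a real root},\ 0\le k<\alpha_0),\qquad T(z^nu^k,0),\ T(0,z^nu^k)\quad(0\le k<n).\]

\begin{Theorem}\label{thm:basis}
The map $\res$ identifies $\cZ^\zeta$ with the quotient of $\cH$ by
\[\sum_{\zeta\cdot d>0}\cH_d\cdot\cH+\sum_{\zeta\cdot d<0}\cH\cdot e(\cH_d).\]
A basis of $\cZ^\zeta$ is given by the ordered monomials in those short generators whose root $\alpha$ satisfies $\zeta\cdot\alpha<0$.
\end{Theorem}

\begin{proof}
On $\widetilde\fM$, a product is pushed forward from the stack of triples $(V'\subset V,s)$. This pushforward commutes with restriction to open substacks. If $\zeta\cdot\dim V'>0$, then no such triple is stable. If $\zeta\cdot\dim(V/V')<0$, then $s$ gives a nowhere vanishing section of $V_0/V_0'$ over the stable triples, so the top Chern class of this bundle is zero there. Hence $\res$ kills both sums.

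Apply Proposition~\ref{prop:basis} with the following order. First take all generators for the roots with $\zeta\cdot\alpha>0$. Next take the short generators for the other roots. Last take the images under $e$ of all generators for those other roots. Every monomial that is not listed in the theorem lies in one of the two sums. So the listed monomials span the quotient, and by Lemma~\ref{lem:surj} they span $\cZ^\zeta$. Their generating series is
\[\prod_{\substack{\alpha\text{ real}\\ \zeta\cdot\alpha<0}}(1+q^\alpha)^{\alpha_0}\prod_{\substack{\alpha\text{ imaginary}\\ \zeta\cdot\alpha<0}}(1-q^\alpha)^{-2\alpha_0}.\]
By \cite{NN}, or by the Euler characteristic specialization of \cite[Theorem 1]{MMNS}, the coefficient of $q^d$ is the absolute value of the Donaldson--Thomas invariant for $(\zeta,d)$. That invariant is the Euler characteristic of $\hH^*(N_d^\zeta,\Phi)$ \cite{Be}. The dimension of this cohomology is thus at least the number of monomials, and both claims follow.
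\end{proof}

The theorem covers the noncommutative chamber, the Donaldson--Thomas chamber and their flops. When the potential is zero, kernels of this shape appear in the work of Franzen \cite{F}.

\section{Modules underlying partition functions}

Let $\cC_n$ be the chamber in which the roots with $\zeta\cdot\alpha<0$ are exactly $\rho_1^+,\dots,\rho_n^+$. Write $\cZ_n=\cZ^\zeta$ for $\zeta\in\cC_n$. For fixed $d$ and large $n$, the critical locus in $N_d^\zeta$ is independent of $n$. It is the moduli space of Pandharipande--Thomas pairs on $X$ with curve class $(d_0-d_1)[\PP^1]$ and Euler characteristic $d_0$ \cite{NN}. This defines $\cZ_\infty$ and $\res\colon\cH\to\cZ_\infty$. These are the spaces in \eqref{eq:sz}. We write $1\in\cZ_n$ for the vacuum, of dimension vector $0$.

The algebra $\cH$ acts on the cohomology of $\widetilde\fM$ in two ways. Attaching an unframed subrepresentation, as proposed in \cite{Sz}, is left multiplication. Attaching an unframed quotient uses the substack $\{s\in V'\}$ of the stack of triples. This is the transverse zero locus of a section of $V_0/V_0'$, so $Y\in\cH$ acts by right multiplication by $e(Y)$. We call the operators of this second kind \emph{Hecke operators}. Define
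\[\cH^\sharp=\text{the subalgebra of $\cH$ generated by $e(\cH)\cong\cH$ and $\Psi$}.\]
Let $\mathcal B\subset\cH^\sharp$ be the subalgebra generated by $e(\cH)$ and $\Psi^-$.

On the other side, put $U_n=\C[x,y]/(x,y)^n$ and $U_\infty=\C[x,y]$. Write
\[D=x\partial_y,\qquad \nu=x\partial_x+y\partial_y.\]
Define a surjection $\gamma\colon\Psi^+\to U_n$ by
\[\gamma(u^k\psi_m^+)=D^k\,\frac{y^{m-1}}{(m-1)!}.\]
For $\xi=(z^ja(u),z^jb(u))\in\fg$, define
\[\cD(\xi)=x^j\Big(a'(D)\big(\nu+\tfrac12\big)+b(D)\Big)+j\,x^{j-1}a(D)\,y.\]
It raises polynomial degree by $j$, so it acts on $U_n$. Operators on $U_n$ are extended to $\Lambda^*U_n$ as derivations. We can now state the main theorem.

\begin{Theorem}\label{thm:main}
Let $0\le n\le\infty$.
\begin{enumerate}
\item Right multiplication by $\cH^\sharp$ descends along $\res$ to $\cZ_n$. In particular, $\cH$ acts on $\cZ_n$ by Hecke operators.
\item There is a unique linear isomorphism $\cZ_n\cong\Lambda^*U_n$ that sends $1$ to $1$ and under which
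\[\omega\cdot\psi^+(F)=\omega\wedge\gamma\psi^+(F),\qquad\omega\cdot\psi^-(F)=0,\qquad\omega\cdot eT(\xi)=-\cD(\xi)\omega.\]
\item Under this isomorphism, $\tau_0(f)$ and $\tau_1(f)$ are the derivations extending $(\nu+1)f(D)$ and $\nu f(D)$. The cohomological degree is $x\partial_x-y\partial_y$, the curve degree is the exterior degree, and $d_1$ is $\nu$.
\item The module $\cZ_\infty$ is induced from the trivial module of $\mathcal B$:
\[\cZ_\infty\cong\C\otimes_{\mathcal B}\cH^\sharp.\]
For finite $n$, the module $\cZ_n$ is a highest weight quotient of it, of dimension $2^{n(n+1)/2}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Theorem~\ref{thm:pres}, $\Lambda^*\Psi^+$ is a right $\cH$-module, where $\Psi^+$ acts by multiplication, $\Psi^-$ by zero, and $T(\xi)$ by the derivation $-\xi$. Consider the module map $\cH\to\Lambda^*\Psi^+$ that sends $1$ to $1$. By Proposition~\ref{prop:basis}, with $\Psi^+$ ordered last, its kernel is $\Psi^-\cH+T(\fg)\cH$. This is killed by $\res$, so $\res$ factors through $\Lambda^*\Psi^+$.

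The kernel of $\gamma$ is spanned by the $u^k\psi_m^+$ with $m>n$ or $k\ge m$. A monomial of $\Lambda^*\Psi^+$ containing such a factor is killed by $\res$. To see this, move the factor to the left if $m>n$, and to the right otherwise, and apply Theorem~\ref{thm:basis}. By the same theorem, the other monomials give a basis of $\cZ_n$. We obtain an isomorphism $\cZ_n\cong\Lambda^*U_n$ under which $\res$ restricts to $\Lambda^*\gamma$.

For (1) and (2), it remains to prove that $\gamma\,\xi^\sharp=\cD(\xi)\gamma$ on $\Psi^+$. After inverting $u$, the map $e$ becomes bijective, and $\xi^\sharp=e\,\xi\,e^{-1}$ as differential operators. The space $e^{-1}\Psi^+$ has basis $z^{m-1/2}u^i$ with $i\ge-m$. The map $\gamma e$ kills the basis vectors with $i\ge0$, and satisfies
\[\gamma e\big(z^{m-1/2}u^{-1-l}\big)=\frac{x^{m-1-l}y^l}{l!}\qquad(0\le l<m).\]
It therefore intertwines the operators
\[z,\quad u,\quad z\partial_z,\quad-z\partial_u\qquad\text{with}\qquad x,\quad D,\quad\nu+\tfrac12,\quad y.\]
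On $\Psi^+$ we have
\[(z^ja,z^jb)=z^j\big(a'(u)\,z\partial_z+b(u)\big)+jz^{j-1}a(u)(-z\partial_u),\]
and the identity follows. The isomorphism is unique because $1$ generates $\cZ_n$ under $\Psi^+$.

The $\tau_i(f)$ are derivations, and they act on $\C[u]\psi_m^+$ as $mf(u)$ and $(m-1)f(u)$ by Proposition~\ref{prop:act}. The class $\res(u^k\psi_m^+)$ has degree $2k+1-m$ and dimension vector $(m,m-1)$. This proves~(3).

Since $[eT(\xi),\Psi]\subset\Psi$, we have $\cH^\sharp=e(\cH)\cdot\cE$. Hence $\cH^\sharp$ is spanned over $\mathcal B$, acting on the left, by the monomials in the short generators of $\Psi^+$. By (2), the augmentation ideal of $\mathcal B$ kills the vacuum. So we have a map $\C\otimes_{\mathcal B}\cH^\sharp\to\cZ_\infty$ that takes a spanning set to a basis. This proves the first claim of (4), and the second follows from~(2).
\end{proof}

The theorem gives a geometric meaning to the $\GL(2)$-action in \eqref{eq:sz}. It also realizes, in rank one, the Koszul duality suggested in the introduction of \cite{Sz}.

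\begin{Corollary}\leavevmode
\begin{enumerate}
\item Cup product with $p=c_1(V_0)-c_1(V_1)$ is $x\partial_y$. Thus $p$ satisfies Hard Lefschetz, and the isomorphism of Theorem~\ref{thm:main} is $\GL(2)\times\C^*$-equivariant for the resulting action.
\item A class $\lambda_0c_1(V_0)+\lambda_1c_1(V_1)$ satisfies Hard Lefschetz on $\cZ_n$ whenever $\lambda\cdot\rho_m^+\ne0$ for all $m\le n$.
\item The Hall product on $\Lambda^*\Psi^+$ descends to $\cZ_\infty$. For this product, $\GL(2)$-equivariantly,
\[\operatorname{Tor}_k^{\cZ_\infty}(\C,\C)\cong S^k\C[x,y]=H^0\big(\operatorname{Hilb}^k(\C^2),\cO\big).\]
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (1) is immediate from Theorem~\ref{thm:main}(3). The class in (2) acts on polynomials of degree $m-1$ as $(\lambda\cdot\rho_m^+)D$. Rescaling monomials conjugates this to $D$. Part (3) follows from the Koszul resolution for an exterior algebra.
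\end{proof}

Part (2) includes the GIT polarization used in \cite{Sz}, for which $\lambda$ is a positive multiple of a rational approximation to $-\zeta$.

\begin{Example}
In curve degree one, the moduli spaces are $\PP^{m-1}$. The Hecke operators of $1_\delta$ and $h$ are $-y$ and $-x$. Up to sign, they send $u^k\in H^*(\PP^{m-1})$ to $(m-k)u^k$ and $u^{k+1}$ in $H^*(\PP^m)$. These are the maps obtained by pushing forward along $\PP^{m-1}\times\PP^1\to\PP^m$.

In curve degree two and Euler characteristic four, we get the basis $1\wedge y^2$, $1\wedge xy$, $1\wedge x^2$, $x\wedge y$. The classes $c_1(V_0)$ and $c_1(V_1)$ act as $3D$ and $2D$. The Betti numbers are those of the quadric surface found in \cite[Example 4.5]{Sz}.
\end{Example}

The Hecke operators preserve the curve degree, so they do not generate $\cZ_n$ from the vacuum. No other choice of action does better.

\begin{Theorem}\label{thm:no}
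Let $2\le n\le\infty$. Give $\cZ_n$ any left or right $\cH$-module structure in which $\cH_d$ raises dimension vectors by $d$. Then $\cH_{(2,1)}$ kills the vacuum, although $\cZ_n$ is two-dimensional in dimension vector $(2,1)$. Thus $\cZ_n$ is not generated by the vacuum. In particular, left multiplication in $\cH$ does not descend to $\cZ_n$.
\end{Theorem}

\begin{proof}
We treat left modules; for right modules, reverse all products. The space $\cZ_n$ vanishes in dimension vectors $(0,1)$ and $\delta$, so $\cH_{(0,1)}$ and $\cH_\delta$ kill the vacuum. By Proposition~\ref{prop:basis}, $\cH_{(2,1)}\cdot1$ is then the image of the linear map
\[\Theta\colon\C[u]\to\cZ_n,\qquad\Theta(f)=\big(f(u)\psi_2^+\big)\cdot1.\]
In dimension vector $(1,0)$, the space $\cZ_n$ is a line. So the polynomials $f$ with $(f(u)\psi_1^+)\cdot1=0$ form a subspace $L\subset\C[u]$ of codimension at most one. For $f\in L$ and $g\in\cH_\delta$, the bracket $[g,f(u)\psi_1^+]$ kills the vacuum. Take $g=hb(u_1)$ and $g=b(u_1)$ in \eqref{eq:act}. This gives
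\[\Theta(fb)=\Theta(f'b)=0\qquad\text{for all }f\in L,\ b\in\C[u].\]
The polynomials $f,f'$ with $f\in L$ generate the unit ideal. Otherwise they would have a common zero $c$, and $L\subset(u-c)^2\C[u]$ would have codimension at least two. Hence $\Theta=0$.

Finally, if left multiplication descended, the vacuum would generate $\cZ_n$ by Lemma~\ref{lem:surj}.
\end{proof}

\begin{Remark}
The algebra $\cH$ does have modules of the shape predicted in \cite{Sz}, but with another grading. The module $\Lambda^*\Psi^+\cong\Lambda^*\C[z,u]$ in the proof of Theorem~\ref{thm:main} is a Verma module for $\cH$. The subspace $z^{1/2}(z,u)^n\subset\Psi^+$ is stable under $\fg$, so $\Lambda^*(\C[z,u]/(z,u)^n)$ is a finite-dimensional highest weight quotient. The substitution $u^k\psi_m^+\mapsto u^k\psi_{n+1-m}^+$ identifies this quotient with $\cZ_n$. It changes dimension vectors by the lattice automorphism $\rho_1^+\mapsto\rho_n^+$, $\delta\mapsto-\delta$, and it has no limit as $n\to\infty$. We have not constructed this action by correspondences.
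\end{Remark}

\begin{Remark}\label{rem:mod}
Actions of Hall algebras on framed moduli spaces of the conifold are discussed in \cite[Section 5.2]{So}. In \cite{RSYZ}, a shifted affine Yangian of $\mathfrak{gl}(1)$ is shown to act on the stable pair side, after passing to torus-equivariant cohomology and localizing. Botta and Tamagni \cite{BT} construct actions of shifted Yangians on the equivariant critical cohomology of spaces of based quasimaps. Theorems~\ref{thm:main} and~\ref{thm:no} concern the non-equivariant spaces of \cite{Sz}. We make no claim about the equivariant deformation, or about gauge groups of higher rank.
\end{Remark}

\appendix

\section{A pushforward computation}

We prove the nonvanishing used after Lemma~\ref{lem:ext}, by restricting to an open substack on which the potential is a quadratic form.

\begin{Proposition}\label{prop:nonzero}
For every $m\ge1$, we have $(\ad h)^m\psi_1^\pm\ne0$.
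\end{Proposition}

\begin{proof}
We treat the sign $+$; for the other sign, exchange the two vertices. Take
\[V_0=\C[t]_{\le m},\qquad V_1=\C[t]_{\le m-1},\qquad A_1=1,\qquad A_2=t,\]
where the subscripts bound the degree. The automorphisms of $(V,A_1,A_2)$ are the scalars. Its orbit therefore has dimension $(m+1)^2+m^2-1=2m(m+1)$, and is open. It defines an open substack
\[\mathfrak U\cong\operatorname{Hom}(V_0,V_1)^2\times B\C^*\subset\fM_{(m+1,m)},\]
with coordinates $B_1,B_2$. On $\mathfrak U$ the potential is
\[\Tr\big((A_1B_1A_2-A_2B_1A_1)B_2\big).\]
Suppose that $A_1B_1A_2=A_2B_1A_1$. Then $B_1(t^j)=t^jB_1(1)$ for $j\le m$. As $B_1(t^m)$ has degree less than $m$, we get $B_1=0$. So the potential is a nondegenerate quadratic form in $2m(m+1)$ variables.

No point of $\mathfrak U$ has a subrepresentation of dimension $\delta$, because $f$ and $tf$ are linearly independent for $f\ne0$. Hence every product with leftmost factor $h$ restricts to zero on $\mathfrak U$. It is therefore enough to show that $\psi_1^+h^m$ has nonzero restriction.

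The class $h$ is that of the smooth divisor $A_2=0$ in $\fM_\delta$. Up to sign, $\psi_1^+h^m$ is thus the pushforward of the fundamental class of the smooth stack of flags of subrepresentations
\[V^{(0)}\subset\dots\subset V^{(m)}=V,\qquad\dim V^{(j)}=(j+1,j),\qquad A_2V_1^{(j)}\subset V_0^{(j-1)}\ \ (j\ge1).\]
The potential vanishes on this stack, since it vanishes on each graded piece of the flag.

Over $\mathfrak U$, the flag is determined scheme-theoretically by descending induction. Indeed, counting dimensions gives $V_0^{(j-1)}=A_2V_1^{(j)}$ and $V_1^{(j-1)}=V_1^{(j)}\cap A_1^{-1}V_0^{(j-1)}$. Therefore
\[V_0^{(j)}=t^{m-j}\C[t]_{\le j},\qquad V_1^{(j)}=t^{m-j}\C[t]_{\le j-1}.\]
The stack of flags over $\mathfrak U$ is then the linear subspace of pairs $(B_1,B_2)$ preserving this flag. Its dimension is $2(0+1+\dots+m)=m(m+1)$, so it is a maximal isotropic subspace.

The class of a maximal isotropic subspace generates the vanishing cohomology of an even-dimensional nondegenerate quadratic form. By Thom--Sebastiani, this reduces to the class of a coordinate axis for the function $xy$ on $\C^2$. Hence the restriction of $\psi_1^+h^m$ is nonzero.
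\end{proof}

\end{document}
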